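\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\Ezero}{\mathbb{E}_0}
\newcommand{\Eone}{\mathbb{E}_1}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\res}{\upharpoonright}
\newcommand{\cat}{{}^\frown}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{introremark}[introtheorem]{Remark}

\begin{document}

\begin{abstract}
  We show that a Borel equivalence relation is essentially countable if and
  only if every invariant Borel set with sections of positive measure has an
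  invariant Borel subset with countable non-empty sections. This is the
  measure part of a conjecture of Kechris and Wolman. We also refute its
  $K_\sigma$ part: among Borel orbit equivalence relations, the analogous
  property for $K_\sigma$ sections characterizes classifiability by
  countable structures.
\end{abstract}

\title[Uniformization over quotients]{Uniformization over quotients,
  essential countability, and classification by countable structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The \emph{pullback} of an equivalence relation $E$ on $X$ through a function
$\phi \colon X' \to X$ is the relation $(\phi \times \phi)^{-1}(E)$. When the
spaces are Polish and $\phi$ is Borel, the pullback is said to be \emph{Borel
reducible} to $E$. A Borel equivalence relation is \emph{essentially
countable} if it is Borel reducible to a Borel equivalence relation with
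countable classes, and \emph{classifiable by countable structures} if it is
Borel reducible to the orbit equivalence relation of a Borel action of the
group $S_\infty$ of permutations of $\N$. By a \emph{Borel orbit equivalence
relation}, we mean a Borel equivalence relation induced by a Borel action of
a Polish group.

A set $P \subseteq X \times Y$ is \emph{$E$-invariant} if its \emph{section}
$P_x = \{y \in Y \mid (x,y) \in P\}$ depends only on the $E$-class of $x$, so
that $P$ can be viewed as a subset of $(X/E) \times Y$. A \emph{countable
uniformization} of $P$ is a subset of $P$ whose sections are all countable
and non-empty.

The classical Borel uniformization theorems apply to sets whose sections are
countable, $K_\sigma$, non-meager, or of positive measure (see
\cite[\S18]{Kechris}). De Rancourt and Miller \cite{dRM} determined exactly
how the first of these, the Lusin--Novikov theorem, can fail over quotients.
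Kechris and Wolman \cite{KW} then asked over which quotients the other three
cases can be reduced to that of countable sections. We say that a Borel
equivalence relation $E$ on a Polish space $X$ has \emph{countable
uniformization for measure} if, for every Borel probability measure $\mu$ on
a Polish space $Y$, every $E$-invariant Borel set $P \subseteq X \times Y$
with $\mu$-positive sections has an $E$-invariant Borel countable
uniformization. \emph{Countable uniformization for category} and \emph{for
$K_\sigma$ sets} are defined in the same way, using non-meager sections and
non-empty $K_\sigma$ sections. Kechris and Wolman noted that essentially
countable relations have all three properties, conjectured that each of the
three is equivalent to essential countability \cite[\S1.4]{KW}, and obtained
partial results.

Our main result confirms the conjecture for measure:

\begin{introtheorem} \label{intro:measure}
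  Suppose that $E$ is a Borel equivalence relation on a Polish space $X$.
  Then exactly one of the following holds:
  \begin{enumerate}
    \item The relation $E$ is essentially countable.
    \item There are a Borel probability measure $\mu$ on a Polish space $Y$
      and an $E$-invariant Borel set $P \subseteq X \times Y$, with
      $\mu$-conull sections, that has no $E$-invariant Borel countable
      uniformization.
  \end{enumerate}
  Moreover, $E$ is essentially countable if and only if it has countable
  uniformization for measure.
\end{introtheorem}

Earlier dichotomies for essential countability assume that the relation is
hypersmooth \cite{KL}, is treeable \cite{CLM}, is a countable union of smooth
subrelations \cite{dRM:smooth}, or comes from a group action
\cite{Hjorth:countable, Grebik}. Theorem \ref{intro:measure} assumes nothing
beyond Borelness, and most of the work goes into finding a substitute for
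such structure.

For $K_\sigma$ sets, the dividing line lies elsewhere:

\begin{introtheorem} \label{intro:compact}
  Suppose that $E$ is a Borel equivalence relation on a Polish space. If $E$
  is classifiable by countable structures, then it has countable
  uniformization for $K_\sigma$ sets. If $E$ is a Borel orbit equivalence
  relation, then the converse also holds.
\end{introtheorem}

\begin{introremark}
  Let $\Ezero$ and $\Eone$ denote eventual equality on $\Cantor$ and on
  $(\Cantor)^\N$. The countable power $\Ezero^\N$ is classifiable by
  countable structures but is not essentially countable. So the $K_\sigma$
  part of the Kechris--Wolman conjecture is false.
\end{introremark}

For category, we obtain only a partial result. A Polish group is \emph{tsi}
if it has a compatible two-sided-invariant metric, as every abelian Polish
group does.

\begin{introtheorem} \label{intro:category}
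  Suppose that $E$ is a Borel orbit equivalence relation that has countable
  uniformization for category. Then $E$ is classifiable by countable
  structures. If the acting group is tsi, then $E$ is essentially countable.
\end{introtheorem}

\begin{introremark}
  We do not settle the category part of the conjecture in general, nor
  whether the converse in Theorem \ref{intro:compact} holds for all Borel
  equivalence relations.
\end{introremark}

In \S\ref{obstructions}, we explain how counterexamples to countable
uniformization are transferred along Borel reductions, and dispose of
$\Eone$.

In \S\ref{dichotomies}, we prove a dichotomy for $\Eone$. We use it to show
that, in the absence of $\Eone$, a failure of essential countability can
always be detected by Baire category.

In \S\ref{webs}, we convert such a failure into a pair of closed
subequivalence relations, which we call a web. It plays the role of a group
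action, and the closures of its local orbits provide functions that take
countably many values on each class.

In \S\ref{turbulence}, we show that turbulent webs give rise to
counterexamples, both for measure and for $K_\sigma$ sets.

In \S\ref{uniformization}, we treat the remaining webs, and prove Theorems
\ref{intro:measure} and \ref{intro:compact}. In \S\ref{category}, we prove
Theorem \ref{intro:category}.

\section{Obstructions} \label{obstructions}

The \emph{kernel} of a function $f$, written $\ker f$, is the pullback of
equality through $f$. Given an equivalence relation $E$ on $X$, we say that
$f$ is \emph{$E$-countable on} a set $A \subseteq X$ if $f(A \cap [x]_E)$ is
countable for all $x \in X$. We omit $A$ when it is $X$. Note that the sets
on which $f$ is $E$-countable form a $\sigma$-ideal. The following criterion
is due to Kechris (see \cite[Lemma 7.6.1]{Kanovei}):

\begin{proposition}[Kechris] \label{obstructions:criterion}
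  A Borel equivalence relation $E$ on a standard Borel space $X$ is
  essentially countable if and only if there is an $E$-countable Borel
  function $f \colon X \to \Cantor$ for which $\ker f \subseteq E$.
\end{proposition}

It follows that the Borel sets on which $E$ is essentially countable are
closed under countable unions.

The argument for the next fact comes from \cite[\S2.2]{KW}. By a \emph{kind}
of subset of a Polish space, we mean one of the following: $\mu$-positive or
$\mu$-conull (for a fixed Borel probability measure $\mu$), non-meager,
comeager, or non-empty $K_\sigma$.

\begin{proposition} \label{obstructions:transfer}
  Suppose that $X$, $X'$, and $Y$ are non-empty Polish spaces, $E$ is an
  analytic equivalence relation on $X$, $E'$ is its pullback through a Borel
  function $\phi \colon X' \to X$, and $P' \subseteq X' \times Y$ is an
  $E'$-invariant Borel set whose sections are of a given kind. Then there is
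  an $E$-invariant Borel set $P \subseteq X \times Y$, whose sections are of
  the same kind, such that $P_{\phi(x')} = P'_{x'}$ for all $x' \in X'$.
\end{proposition}

\begin{proof}
  The set of $(x,y)$ for which there exists $x' \in \phi^{-1}([x]_E)$ with
  $y \in P'_{x'}$ is analytic and $E$-invariant. So is the analogous set
  defined using $y \notin P'_{x'}$, and the two are disjoint. Fix an
  $E$-invariant Borel set $Q$ that contains the first and misses the second
  (see \cite[14.14]{Kechris}).

  There is an $E$-invariant Borel set $B \supseteq \phi(X')$ such that $Q_x$
  is of the given kind for all $x \in B$. For the first four kinds, the set
  of all such $x$ is Borel \cite[16.1 and 17.25]{Kechris}. For the last, the
  set of $x$ for which $Q_x$ is $K_\sigma$ is co-analytic
  \cite[35.47]{Kechris}, so it contains an $E$-invariant Borel superset of
  $\phi(X')$, within which the set of $x$ with $Q_x \neq \emptyset$ is Borel
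  \cite[35.46]{Kechris}. Set $P_x = Q_x$ for $x \in B$, and let $P_x$ be a
  fixed Borel set of the given kind otherwise.
\end{proof}

\begin{proposition}[Kechris--Wolman] \label{obstructions:easy}
  Every essentially countable Borel equivalence relation has countable
  uniformization for measure, for category, and for $K_\sigma$ sets.
\end{proposition}

\begin{proof}
  By Proposition \ref{obstructions:transfer} and the Feldman--Moore theorem
  \cite{FM}, we can assume that the relation is induced by a Borel action of
  a countable group $\Gamma$. Fix a Borel function $u$ whose graph is
  contained in the given set, and take the union of the graphs of the
  functions $x \mapsto u(\gamma \cdot x)$ for $\gamma \in \Gamma$.
\end{proof}

An \emph{obstruction} for a Borel equivalence relation $E$ on $X$ is an
$E$-invariant Borel set $P \subseteq X \times Y$ that does not contain the
graph of any $E$-countable Borel function $g \colon X \to Y$.

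\begin{proposition} \label{obstructions:suffice}
  Suppose that $E'$ is Borel reducible to a Borel equivalence relation $E$
  and has an obstruction whose sections are of a given kind. Then there is an
  $E$-invariant Borel set, whose sections are of the same kind, that has no
  $E$-invariant Borel countable uniformization.
\end{proposition}

\begin{proof}
  Apply Proposition \ref{obstructions:transfer} to the reduction $\phi$ and
  the obstruction $P'$. If the resulting set had an $E$-invariant Borel
  countable uniformization, then the Lusin--Novikov theorem would yield a
  Borel function $g$ whose graph is contained in it. But then $g \circ \phi$
  is $E'$-countable and its graph is contained in $P'$.
\end{proof}

Here is the simplest case (compare the examples in \cite{KW}):

\begin{proposition} \label{obstructions:eone}
  There is an obstruction for $\Eone$ with conull sections.
\end{proposition}

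\begin{proof}
  Fix a meager Haar-conull Borel subset $A$ of the group $\Cantor$, and let
  $P$ be the set of $(x,y) \in (\Cantor)^\N \times \Cantor$ such that
  $x(n) + y \in A$ for all but finitely many $n$. Suppose that $g$ is Borel
  and $\Eone$-countable. If we fix all coordinates of $x$ other than $x(n)$,
  then $g(x)$ takes only countably many values, so $x(n) + g(x) \in A$ for
  only meagerly many $x(n)$. By the Kuratowski--Ulam theorem, comeagerly many
  $x$ satisfy $x(n) + g(x) \notin A$ for all $n$.
\end{proof}

\section{Dichotomies} \label{dichotomies}

This is the only section that uses effective descriptive set theory, for
which we refer to \cite{HKL} and \cite{Kanovei}. For $d \in \{1,2\}$, let
$L_d$ be the set of $x \in (\Cantor)^d$ for which $\omega_1^x =
\omega_1^{\mathrm{CK}}$. This set is $\Sigma^1_1$ and meets every non-empty
$\Sigma^1_1$ set. Its $\Sigma^1_1$ subsets form a basis for a Polish topology
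finer than the usual one, the \emph{Gandy--Harrington topology}, with which
we always equip it. Both projections from $L_2$ to $L_1$ are continuous and
open, so preimages of meager sets under them are meager. We write $\dom R$
for the projection of $R$ onto the first coordinate.

The following is a variant of dichotomies from \cite{KL, CLM, dRM:smooth}.
Since we need it for sets that are not equivalence relations and are not
contained in $E$, we give a direct proof.

\begin{theorem} \label{dichotomies:eone}
  Suppose that $E$ is a Borel equivalence relation on a standard Borel space
  $X$, $f_n, h_n \colon X \to \Cantor$ are Borel, and for all $(x,w) \in E$
  there exists $n \in \N$ with $f_n(x) = h_n(w)$. Then at least one of the
  following holds:
  \begin{enumerate}
    \item There are Borel sets $B_n$, whose union is $X$, such that $f_n$ is
      $E$-countable on $B_n$ for all $n \in \N$.
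    \item The relation $\Eone$ is Borel reducible to $E$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We can assume that $X = \Cantor$ and, by relativizing, that $E$,
  $(f_n)_{n \in \N}$, and $(h_n)_{n \in \N}$ are $\Delta^1_1$. The sets
  \[
    C_n = \{x \in X \mid \forall w \in [x]_E \ f_n(x) \in \Delta^1_1(w)\}
  \]
  are uniformly $\Pi^1_1$, and $f_n$ is $E$-countable on $C_n$. If they cover
  $X$, then Novikov's separation theorem \cite[28.5]{Kechris} yields (1). So
  suppose that the $\Sigma^1_1$ set $K = X \setminus \bigcup_n C_n$ is not
  empty.

  A \emph{condition} is a non-empty $\Sigma^1_1$ subset of the Polish space
  $E \cap L_2$, on which we fix a compatible complete metric. A \emph{chain}
  is a non-empty finite sequence $(R_i)_{i<j}$ of conditions, and a
  \emph{thread} for it is a sequence $(w_i)_{i \le j}$ such that
  $(w_i, w_{i+1}) \in R_i$ for all $i<j$. A \emph{refinement} of a chain is a
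  chain that is obtained by shrinking its entries and has a thread. A chain
  is \emph{$m$-free} if each of its refinements has two threads $w$ and $w'$
  with the same last entry for which $f_m(w_0) \neq f_m(w'_0)$.

  Clearly refinements of $m$-free chains are $m$-free. So is any chain with
  an $m$-free initial segment, say of length $j$. Indeed, given a refinement
  $(R_i)_{i<j'}$ of the longer chain, shrink $R_{j-1}$ to the set of its
  pairs that occur in threads, apply $m$-freeness to $(R_i)_{i<j}$, and
  extend the two resulting threads in the same way.

  For each non-empty finite sequence $k = (k_i)_{i<\ell}$ of natural numbers,
  let $T_k$ be the rooted tree whose set of vertices on level $j \le \ell$ is
  $\prod_{j \le i < \ell} 2^{k_i}$, and in which the parent $v^-$ of a vertex
  $v$ is obtained by deleting its first coordinate. The leaves form level $0$
  and the root is on level $\ell$. Given an assignment of conditions $R_v$ to
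  the non-root vertices, a \emph{realization} is a family $(w_v)_{v \in T_k}$
  such that $(w_v, w_{v^-}) \in R_v$ for all non-root $v$. The assignment is
  a \emph{labeling} if it has a realization and $\dom R_v \subseteq K$ for
  all leaves $v$. The \emph{$j$-chain} of a leaf consists of the first $j$
  labels on the path from that leaf to the root.

  To \emph{tighten} a labeling is to shrink each $R_v$ to the set of pairs of
  the form $(w_v, w_{v^-})$, where $w$ is a realization. After tightening,
  every realization of a connected subgraph extends, one edge at a time, to a
  realization of the whole tree. In particular, this applies to threads for
  the chains of leaves.

  We will modify labelings in three ways. We can \emph{shrink} labels. We can
  \emph{split}, by increasing every $k_i$ by one and giving each non-root
  vertex the label of its coordinatewise truncation. And we can \emph{grow
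  by} a condition $R$, by appending $0$ to $k$ and giving the old root the
  label $R$. Starting with $k = (0)$ and the label $E \cap L_2 \cap (K \times
  X)$, we perform the following steps at each stage $m \in \N$:
  \begin{enumerate}
    \item[(a)] Grow at least once, and shrink, so that the full chain of
      every leaf is $m$-free. Let $j_m$ be the resulting value of $\ell$.
    \item[(b)] Split.
    \item[(c)] Shrink so that $f_n(\dom R_u) \cap h_n(\dom R_v) = \emptyset$
      whenever $n \le m$ and $u$ and $v$ are leaves that differ in some
      coordinate $i \ge j_n$.
    \item[(d)] Shrink each label to a condition of diameter at most $2^{-m}$
      whose closure it contains.
  \end{enumerate}
  Note that, from step (a) of stage $n$ onwards, the $j_n$-chain of every
  leaf is $n$-free. Step (b) preserves the existence of realizations, and
  step (d) can be performed around any realization.

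  \begin{lemma}
    Step \textup{(a)} can be performed.
  \end{lemma}

  \begin{proof}
    First grow by $E \cap L_2$. It is enough to handle one leaf at a time.
    Tighten the labeling. If the full chain of the leaf is not $m$-free, then
    shrink it to a refinement for whose threads $w_\ell$ determines
    $f_m(w_0)$. Let $R$ be the set of $(r, w') \in E \cap L_2$ for which some
    thread $w$ satisfies $w_\ell = r$ and $f_m(w_0) \notin \Delta^1_1(w')$.
    This set is $\Sigma^1_1$. It is not empty, because threads begin in $K$
    and $L_2$ meets every non-empty $\Sigma^1_1$ set. Grow by $R$.

    Every thread $w$ for the new chain satisfies $f_m(w_0) \notin
    \Delta^1_1(w_{\ell+1})$. Given a refinement with a thread $w$, the set of
    values $f_m(w_0')$, where $w'$ ranges over its threads ending at
    $w_{\ell+1}$, is $\Sigma^1_1(w_{\ell+1})$ and has an element that is not
    $\Delta^1_1(w_{\ell+1})$. It is therefore not a singleton, so the new
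    chain is $m$-free.
  \end{proof}

  \begin{lemma}
    Step \textup{(c)} can be performed.
  \end{lemma}

  \begin{proof}
    It is enough to handle one triple $(n,u,v)$ at a time. Tighten the
    labeling, and let $t$ be the ancestor of $u$ on level $j_n$. By
    $n$-freeness, there are realizations $w$ and $w'$ for which $w_t = w'_t$
    and $f_n(w_u) \neq f_n(w'_u)$. We can change $w'$ so that it agrees with
    $w$ off of the descendants of $t$. As $v$ is not among these descendants,
    one of the two realizations, say $w$, satisfies $f_n(w_u) \neq h_n(w_v)$.
    Fix a digit at which these sequences differ, and shrink $R_u$ and $R_v$
    by prescribing that digit of $f_n$ and of $h_n$.
  \end{proof}

  Given $c \in (\Cantor)^\N$ and $j \in \N$, the labels of the vertices
  $(c(i) \res k_i)_{j \le i < \ell}$ at sufficiently late stages decrease to
  a single point $(w_j(c), w'_j(c)) \in E$. This point is a continuous
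  function of $(c(i))_{i \ge j}$. As every labeling has a realization, it
  follows that $w'_j(c) = w_{j+1}(c)$. So if $c$ and $d$ agree from
  coordinate $j$ on, then $w_0(c) \mathrel{E} w_j(c) = w_j(d) \mathrel{E}
  w_0(d)$. If they differ in infinitely many coordinates, then step (c)
  ensures that $f_n(w_0(c)) \neq h_n(w_0(d))$ for all $n$, so $w_0(c)$ and
  $w_0(d)$ are not $E$-related. Thus $w_0$ reduces $\Eone$ to $E$.
\end{proof}

We say that a Borel equivalence relation on a non-empty Polish space is
\emph{nowhere essentially countable} if it is not essentially countable on
any non-meager Borel set. The proof of the next result adapts the use of
Gandy--Harrington closures in \cite{HKL}.

\begin{theorem} \label{dichotomies:generic}
  Suppose that $E$ is a Borel equivalence relation on a Polish space $X$,
  $E$ is not essentially countable, and $\Eone$ is not Borel reducible to
  $E$. Then some nowhere-essentially-countable Borel equivalence relation is
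  Borel reducible to $E$.
\end{theorem}

\begin{proof}
  We can assume that $X = \Cantor$ and $E$ is $\Delta^1_1$. Call a pair
  $(f,h)$ of $\Delta^1_1$ functions from $X$ to $\Cantor$ \emph{good} if
  $\ker f \subseteq E$, and let $K$ be the set of $(x,w) \in E$ such that
  $f(x) \neq h(w)$ for all good pairs. As the set of codes for good pairs is
  $\Pi^1_1$, the set $K$ is $\Sigma^1_1$. It is not empty, since otherwise
  Theorem \ref{dichotomies:eone} and Proposition
  \ref{obstructions:criterion} would imply that $E$ is essentially countable.

  Among the Borel subsets of $L_1$ on which $E$ is essentially countable,
  there is one that is largest modulo meager sets. If it is meager in some
  non-empty open set, then the restriction of $E$ to that open set is as
  desired. So suppose, towards a contradiction, that it is comeager. Then
  there is a Borel function $g \colon L_1 \to \Cantor$ that, on a comeager
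  set, reduces $E$ to the orbit equivalence relation of a Borel action of a
  countable group $\Gamma$. Fix $\gamma \in \Gamma$ and a non-empty
  $\Sigma^1_1$ set $R \subseteq K \cap L_2$ such that $g(x) = \gamma \cdot
  g(w)$ for comeagerly many $(x,w) \in R$. Set $D = \dom R$, and let $F$ be
  the $\Sigma^1_1$ equivalence relation on $X$ generated by the pairs
  $(x,x')$ for which $R_x \cap R_{x'} \neq \emptyset$.

  \begin{lemma}
    Any two $E$-inequivalent points of $D$ are separated by an $F$-invariant
    $\Delta^1_1$ set.
  \end{lemma}

  \begin{proof}
    Say that a $\Sigma^1_1$ set $A \subseteq D$ \emph{forces} a clopen set $O
    \subseteq \Cantor$ if $g(x) \in O$ for comeagerly many $x \in A$. In this
    case, $\gamma \cdot g(w) \in O$ for comeagerly many $(x,w) \in R \cap (A
    \times X)$. As the projections are continuous and open, the same holds
    for comeagerly many $w$ in the set $B = \bigcup_{x \in A} R_x$. By the
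    symmetric argument, $\dom(R \cap (X \times B))$ forces $O$. Iterating, we
    see that $[A]_F$ forces $O$.

    The set of counterexamples to the lemma is $\Sigma^1_1$, as the set of
    codes for $F$-invariant $\Delta^1_1$ sets is $\Pi^1_1$. Suppose that it
    is not empty. Since $g(x) \neq g(x')$ for comeagerly many counterexamples
    $(x,x') \in L_2$, there are a non-empty $\Sigma^1_1$ set $Q \subseteq
    L_2$ of counterexamples and a clopen set $O$ such that $g(x) \in O$ and
    $g(x') \notin O$ for comeagerly many $(x,x') \in Q$. The two projections
    of $Q$ force $O$ and its complement, so their $F$-saturations are
    disjoint. By the invariant form of the effective separation theorem (see
    \cite[\S5]{HKL}), they are separated by an $F$-invariant $\Delta^1_1$
    set. This contradicts the choice of $Q$.
  \end{proof}

  As $(D \times D) \setminus E$ is $\Sigma^1_1$, number uniformization for
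  $\Pi^1_1$ sets and separation yield a $\Delta^1_1$ sequence of
  $F$-invariant sets that separates all of its pairs. In other words, there
  is an $F$-invariant $\Delta^1_1$ function $f' \colon X \to \Cantor$ for
  which $\ker(f' \res D) \subseteq E$. By the first reflection theorem, there
  is a $\Delta^1_1$ set $D' \supseteq D$ for which $\ker(f' \res D')
  \subseteq E$. Set $f(x) = (0) \cat f'(x)$ for $x \in D'$ and $f(x) = (1)
  \cat x$ otherwise, so that $\ker f \subseteq E$. For $(x,w) \in R$, the
  value $f(x)$ depends only on $w$. Applying effective separation uniformly
  to each digit, we obtain a $\Delta^1_1$ function $h$ such that $f(x) =
  h(w)$ for all $(x,w) \in R$. Then $(f,h)$ is good, contradicting the fact
  that $\emptyset \neq R \subseteq K$.
\end{proof}

\section{Webs} \label{webs}

We say that an equivalence relation on a Polish space is \emph{regular} if
its classes are $G_\delta$ and saturations of open sets are open. Our first
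two propositions are versions of standard facts about category-preserving
maps (compare \cite[Appendix A]{MT}).

\begin{proposition} \label{webs:category}
  Suppose that $S$ is a regular equivalence relation on a Polish space $Z$.
  \begin{enumerate}
    \item A set $A \subseteq Z$ with the Baire property is comeager if and
      only if it is comeager in $[z]_S$ for comeagerly many $z \in Z$.
    \item If $A$ and $A'$ are comeager in open sets $V$ and $V'$, and
      $[V]_S \cap V' \neq \emptyset$, then $[A]_S \cap A' \neq \emptyset$.
    \item If $Q \subseteq Z \times Z$ is Borel, then so is the set of $z \in
      Z$ for which $Q_z$ is meager in $[z]_S$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  If $D$ is dense and open and $V$ is open, then $[V \cap D]_S$ is dense in
  $[V]_S$, because $D$ meets $V \cap [V']_S$ whenever an open set $V'$ meets
  $[V]_S$. So $D$ is dense in $[z]_S$ for all $z$ outside of the union of the
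  nowhere dense sets $[V]_S \setminus [V \cap D]_S$, where $V$ ranges over a
  countable basis. This gives the forward direction of (1). For the converse,
  note that if $A$ is meager in a non-empty open set $V$, then it is meager
  in $V \cap [z]_S$ for comeagerly many $z \in V$.

  For (2), use (1) to find $z \in [V]_S \cap V'$ such that $A$ and $A'$ are
  comeager in $V \cap [z]_S$ and $V' \cap [z]_S$.

  For (3), let $Q^V$ be the set of $z$ for which $Q_z \cap V$ is not meager
  in $[z]_S$. The Borel sets $Q$ such that $Q^V$ is Borel for all open $V$
  include the open rectangles and are closed under countable unions. They are
  also closed under complements, as $((Z \times Z) \setminus Q)^V$ is the
  union of the sets $[V']_S \setminus Q^{V'}$ for basic open $V' \subseteq V$.
\end{proof}

\begin{proposition} \label{webs:open}
  Suppose that $X$ and $Z$ are Polish spaces and $\pi_0, \pi_1 \colon Z \to
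  X$ are continuous functions sending non-empty open sets to somewhere dense
  sets. Then preimages of meager sets under each $\pi_i$ are meager, and
  there is a dense $G_\delta$ set $Z' \subseteq Z$ such that each
  $\ker(\pi_i \res Z')$ is regular.
\end{proposition}

\begin{proof}
  The hypothesis ensures that preimages of dense open sets are dense, which
  gives the first claim. Fix a compatible complete metric and a countable
  basis for $Z$, and let $O_i(V)$ be the interior of $\cl{\pi_i(V)}$. Then
  $\pi_i^{-1}(O_i(V))$ is dense in $V$ for every open set $V$. Given also a
  dense open set $D \subseteq Z$ and $n \in \N$, let $O_i(V,D,n)$ be the
  union of the sets $O_i(V')$, where $V'$ is a basic open set of diameter at
  most $2^{-n}$ whose closure is contained in $V \cap D$. This is dense in
  $O_i(V)$, since the preimage of any non-empty open subset of $O_i(V)$
  contains a non-empty such $V'$.

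  There is therefore a countable family $\calD$ of dense open subsets of $Z$
  whose intersection $Z'$ satisfies
  \[
    V \cap Z' \subseteq \pi_i^{-1}(O_i(V)) \cap Z' \subseteq
    \pi_i^{-1}(O_i(V,D,n))
  \]
  for all $D \in \calD$, $i<2$, $n \in \N$, and basic open $V$. (Close off
  under these requirements in $\omega$ steps.) Suppose that $z \in Z'$ and
  $\pi_i(z) \in O_i(V)$. Running through $\calD$, we obtain basic open sets
  $V_n$ that shrink to a point $z' \in V \cap Z'$ and satisfy $\pi_i(z) \in
  O_i(V_n)$. By continuity, $\pi_i(z) = \pi_i(z')$. So the saturation of $V
  \cap Z'$ in $Z'$ is the relatively open set $\pi_i^{-1}(O_i(V)) \cap Z'$.
\end{proof}

A \emph{web} is a triple $(Z, S_0, S_1)$, where $Z$ is a non-empty Polish
space and $S_0$ and $S_1$ are closed regular equivalence relations on $Z$.
For each open set $U \subseteq Z$, let $F_U$ be the equivalence relation on
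$U$ generated by $S_0 \res U$ and $S_1 \res U$. Its classes are analogs of
Hjorth's local orbits \cite{Hjorth:book}. Walks along a pair of open maps
are used in a similar spirit by Larson and Zapletal \cite[Chapter 3]{LZ}.

The $F_U$-saturation of every open subset of $U$ is open. Fix a basis
$(V_n)_{n \in \N}$ for $U$, define a Borel function $f_U \colon U \to
\Cantor$ by
\[
  f_U(z)(n) = 1 \iff z \in [V_n]_{F_U},
\]
and set $\cl{F}_U = \ker f_U$. Two points are $\cl{F}_U$-related if and only
if they belong to the same $F_U$-invariant open sets. It follows that
$\cl{F}_U$ is a regular equivalence relation on $U$, that every $F_U$-class
is dense in the $\cl{F}_U$-class containing it, and that $\cl{F}_{U'}
\subseteq \cl{F}_U$ whenever $U' \subseteq U$.

From now on, we set $\Y = \prod_{k \in \N} \{0, \ldots, 2^k - 1\}$ and equip
it with the product of the uniform probability measures. The next fact says
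that a function that is countable along both directions of a web cannot help
making correct guesses about its argument.

\begin{proposition} \label{webs:guess}
  Suppose that $(Z,S_0,S_1)$ is a web, $\calU$ is a countable basis of
  non-empty open sets, and $g \colon Z \to \Y$ is Borel, $S_0$-countable, and
  $S_1$-countable. Then there exists $U \in \calU$ with the following
  property: if $k \in \N$ and $(V_j)_{j<2^k}$ is a sequence of non-empty open
  subsets of $U$ with the same $F_U$-saturation, then the set $\{z \in Z \mid
  z \in V_{g(z)(k)}\}$ is not meager.
\end{proposition}

\begin{proof}
  Fix a dense $G_\delta$ set $G$ on which $g$ is continuous. For $i<2$ and $V
  \in \calU$, let $A_{i,V}$ be the co-analytic set of $z \in G \cap V$ such
  that $g$ is constant on $G \cap V \cap [z]_{S_i}$. Each of the Polish
  spaces $G \cap [z]_{S_i}$ is a countable union of closed sets on which $g$
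  is constant. The union of their relative interiors is dense in it, and is
  contained in $\bigcup_V A_{i,V}$. So $\bigcup_V A_{i,V}$ is comeager, by
  both directions of Proposition \ref{webs:category}(1). It follows that some
  set of the form $A = A_{0,V} \cap A_{1,V'}$ is comeager in some $U \in
  \calU$. Note that $g$ agrees on any two points of $A$ that are $S_0$- or
  $S_1$-related.

  Given $k$, let $U_j$ be the largest open subset of $U$ in which $\{z \mid
  g(z)(k) = j\}$ is comeager. The union of these sets is dense in $U$. By
  Proposition \ref{webs:category}(2), $[U_j]_{S_i}$ misses $U_{j'}$ for all
  $j' \neq j$. So $U_j$ is dense in the open set $U \cap [U_j]_{S_i}$, and is
  therefore equal to it. Thus each $U_j$ is $F_U$-invariant. Some $U_j$ meets
  the common saturation of the given sets, in which case it meets $V_j$, and
  comeagerly many $z \in U_j \cap V_j$ satisfy $g(z)(k) = j$.
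\end{proof}

We now attach a web to an equivalence relation. Discarding small sets so as
to uncover a topology is reminiscent of Solecki's analysis of analytic ideals
\cite{Solecki}.

\begin{theorem} \label{webs:existence}
  Suppose that $E$ is a Borel equivalence relation on a Polish space $X$,
  $E$ is not essentially countable, and $\Eone$ is not Borel reducible to
  $E$. Then there are a web $(Z,S_0,S_1)$ and a Borel equivalence relation
  $E'$ on $Z$, which is Borel reducible to $E$, such that:
  \begin{enumerate}
    \item $S_0 \cup S_1 \subseteq E'$.
    \item $E'$ is nowhere essentially countable.
    \item For every non-empty open set $U \subseteq Z$, the function $f_U$ is
      $E'$-countable on a comeager subset of $U$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Theorem \ref{dichotomies:generic}, we can assume that $E$ is nowhere
  essentially countable. Call a Borel function $f \colon X \to \Cantor$
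  \emph{wild} if it is not $E$-countable on any non-meager Borel set. Note
  that every Borel injection is wild.

  Fix a continuous surjection $(\pi_0, \pi_1) \colon \Baire \to E$. Let
  $\calI$ be the $\sigma$-ideal on $\Baire$ generated by the sets
  $\pi_i^{-1}(M)$, where $i<2$ and $M \subseteq X$ is meager, together with
  the sets
  \[
    \{z \in \Baire \mid f(\pi_0(z)) = h(\pi_1(z))\},
  \]
  where $f$ is wild and $h \colon X \to \Cantor$ is Borel. If $\Baire$ were
  in $\calI$, then the restriction of $E$ to some comeager Borel set would
  satisfy the hypotheses of Theorem \ref{dichotomies:eone} with every $f_n$
  wild, in which case neither conclusion could hold. So the complement $Z_0$
  of the union of the open sets in $\calI$ is a non-empty closed set, none of
  whose non-empty relatively open subsets are in $\calI$.

  In particular, Proposition \ref{webs:open} applies to the restrictions of
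  $\pi_0$ and $\pi_1$ to $Z_0$. It yields a dense $G_\delta$ set $Z \subseteq
  Z_0$ for which the relations $S_i = \ker(\pi_i \res Z)$ form a web. The
  pullbacks of $E$ through $\pi_0 \res Z$ and $\pi_1 \res Z$ coincide.
  Letting $E'$ be this relation, we obtain (1).

  To see (2), suppose that $B \subseteq Z$ is Borel and not meager. Then
  $\pi_0(B)$ is analytic and not meager. By the Jankov--von Neumann theorem
  \cite[18.1]{Kechris}, $\pi_0 \res B$ has a Baire measurable right inverse,
  which is continuous on a non-meager Borel set $A \subseteq \pi_0(B)$. It
  reduces $E \res A$ to $E' \res B$, so the latter is not essentially
  countable.

  To see (3), note that $f_U$ is constant on the classes of $S_0 \res U$ and
  $S_1 \res U$. Lusin's separation theorem therefore yields Borel functions
  $f, h \colon X \to \Cantor$ such that $f_U = f \circ \pi_0 = h \circ \pi_1$
  on $U$. Among the Borel sets on which $f$ is $E$-countable, fix a set $B$
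  that is largest modulo meager sets. As $f_U$ is $E'$-countable on $U \cap
  \pi_0^{-1}(B)$, it is enough to show that $U \setminus \pi_0^{-1}(B)$ is
  meager.

  Suppose not. Let $f'$ agree with a Borel injection on $B$ and with $f$
  elsewhere. Then $f'$ is wild, and $f' \circ \pi_0 = h \circ \pi_1$ on a
  non-meager subset of $Z_0$. Fix a dense $G_\delta$ set $X_1 \subseteq X$ on
  which $f'$ and $h$ are continuous. The set $Z_1 = Z_0 \cap \pi_0^{-1}(X_1)
  \cap \pi_1^{-1}(X_1)$ is comeager in $Z_0$, and the above equation defines
  a non-meager relatively closed subset of it. So the equation holds
  throughout $V \cap Z_1$ for some non-empty relatively open set $V \subseteq
  Z_0$. But then $V \cap Z_1$ and $V \setminus Z_1$ are both in $\calI$, a
  contradiction.
\end{proof}

\section{Turbulence} \label{turbulence}

We say that a web is \emph{turbulent} if, for every non-empty open set $U$,
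some $F_U$-class is somewhere dense.

\begin{theorem} \label{turbulence:main}
  Suppose that $(Z,S_0,S_1)$ is a turbulent web and $E \supseteq S_0 \cup
  S_1$ is a meager Borel equivalence relation on $Z$. Then some equivalence
  relation that is Borel reducible to $E$ has an obstruction with conull
  sections and an obstruction with non-empty $K_\sigma$ sections.
\end{theorem}

\begin{proof}
  A \emph{colored tree} is a finite connected acyclic graph $H$ whose edges
  are colored with $0$ and $1$. A \emph{box} on $H$ is a family $(U_v)_{v \in
  H}$ of non-empty open subsets of $Z$. A \emph{realization} of the box is a
  family of points $z_v \in U_v$ such that $z_v \mathrel{S_i} z_w$ whenever
  $v$ and $w$ are joined by an edge of color $i$. The box is \emph{tight} if
  $[U_v]_{S_i} = [U_w]_{S_i}$ for all such edges.

  In a tight box, every point of every $U_v$ extends to a realization.
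  Conversely, if a box has a realization, then the sets of values taken by
  its realizations form a tight sub-box. To see that the set of values at $v$
  is open, root the tree at $v$, and note that the set of points of $U_w$
  that extend to realizations of the subtree below $w$ is open, by regularity
  and induction from the leaves. In particular, given a tight box and a
  non-empty open subset of one of its entries, there is a tight sub-box whose
  corresponding entry is contained in that subset.

  Given $s \in H$ and a binary sequence $e$ of length $k$, let $H[s,e]$ be
  the colored tree on $H \times \{0, \ldots, k\}$ that consists of a copy of
  $H$ on each $H \times \{j\}$, together with an edge of color $e(j)$ between
  $(s,j)$ and $(s,j+1)$ for all $j<k$.

  \begin{lemma} \label{turbulence:path}
    Suppose that $(U_v)_{v \in H}$ is a tight box, $s \in H$, $r \in \N$, and
    $W \subseteq Z \times Z$ is dense and open. Then there are a binary
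    sequence $e$ of some length $k$, a non-decreasing surjection $\rho \colon
    \{0, \ldots, k\} \to \{0, \ldots, r\}$, and a tight box $(U_{v,j})$ on
    $H[s,e]$ such that $U_{v,j} \subseteq U_v$, and $U_{v,j} \times U_{w,j'}
    \subseteq W$ whenever $\rho(j') \ge \rho(j) + 2$.
  \end{lemma}

  \begin{proof}
    For $r = 0$, take $k = 0$. Suppose that we have such objects for $r$. By
    turbulence, some $F_{U_{s,k}}$-class $C$ is dense in a non-empty open set
    $O \subseteq U_{s,k}$. Fix a tight sub-box $(U'_{v,j})$ with $U'_{s,k}
    \subseteq O$, and define a tight box on $H$ by $V_v = U'_{v,k}$. By
    shrinking these two boxes independently of one another, once for each
    pair of vertices, we can ensure that $U'_{v,j} \times V_w \subseteq W$
    for all $j$, $v$, and $w$, while keeping both tight.

    As $C$ meets $U'_{s,k}$ and $V_s$, there are $k' > k$, an extension of
    $e$ to a sequence of length $k'$, and points $z_k, \ldots, z_{k'} \in
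    U_{s,k}$ such that $z_k \in U'_{s,k}$, $z_{k'} \in V_s$, and $z_j
    \mathrel{S_{e(j)}} z_{j+1}$ for all $k \le j < k'$. Assign to $(v,j)$ the
    set $U'_{v,j}$ if $j \le k$, the set $U_{v,k}$ if $k<j<k'$, and the set
    $V_v$ if $j = k'$. Each of these pieces is tight, so the points $z_j$
    extend to a realization, and we can pass to a tight sub-box. Set $\rho(j)
    = r$ for $k<j<k'$ and $\rho(k') = r+1$.

    If $\rho(j') \ge \rho(j) + 2$, then $j<k$. The required inclusion now
    follows from the induction hypothesis when $j'<k'$, as $\rho(k) = r$, and
    from the choice of the sets $V_w$ when $j' = k'$.
  \end{proof}

  Fix a compatible complete metric on $Z$ and a decreasing sequence of dense
  open symmetric sets $W_n \subseteq Z \times Z$ whose intersection misses
  $E$. Let $H_0$ have the empty sequence as its only vertex, and set
  $U_\emptyset = Z$. Given a colored tree $H_n$ on $\prod_{m<n} \{0, \ldots,
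  k_m\}$ and a tight box on it, choose $s_n \in H_n$ and apply Lemma
  \ref{turbulence:path} with $r = 2^n - 1$ and $W = W_n$. This yields $e_n$,
  $k_n$, $\rho_n$, and a tight box on $H_{n+1} = H_n[s_n,e_n]$. By shrinking
  around a realization, we can assume that each $U_{t \cat (j)}$ has diameter
  at most $2^{-n}$ and closure contained in $U_t$. By bookkeeping, we can
  ensure that every vertex of every $H_m$ is extended by infinitely many
  $s_n$.

  Set $\Omega = \prod_n \{0, \ldots, k_n\}$, and let $\calN_t$ denote the set
  of extensions of $t$ in $\Omega$. Define a continuous function $\phi \colon
  \Omega \to Z$ by letting $\phi(c)$ be the unique point of $\bigcap_n
  U_{c \res n}$, and let $E'$ be the pullback of $E$ through $\phi$. If $c
  \mathrel{E'} c'$, then
  \begin{equation} \label{turbulence:near}
    |\rho_n(c(n)) - \rho_n(c'(n))| \le 1
    \text{ for all but finitely many } n.
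  \end{equation}

  Put $c \mathrel{T_i} c'$ if, for all $n$, the vertices $c \res n$ and $c'
  \res n$ are joined by a (possibly trivial) path of color $i$ in $H_n$. This
  is a closed equivalence relation. If $t, t' \in H_n$ are joined by such a
  path, then $t \cat c \mathrel{T_i} t' \cat c$ for all tails $c$, so the
  $T_i$-saturation of $\calN_t$ is the union of the corresponding sets
  $\calN_{t'}$. Thus $(\Omega, T_0, T_1)$ is a web. If $c \mathrel{T_i} c'$,
  then $U_{c \res n} \times U_{c' \res n}$ meets the closed set $S_i$ for all
  $n$, so $\phi(c) \mathrel{S_i} \phi(c')$. Hence $T_0 \cup T_1 \subseteq
  E'$.

  For $c \in \Omega$ and $y \in \Y$, set $d_n(c,y) = |\rho_n(c(n)) - y(n)|$,
  and define
  \[
    P = \{(c,y) \mid \lim\nolimits_n d_n(c,y) = \infty\}, \quad
    Q = \{(c,y) \mid \sup\nolimits_n d_n(c,y) < \infty\}.
  \]
  Both sets are $E'$-invariant, by (\ref{turbulence:near}). The sections of
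  $Q$ are non-empty and $K_\sigma$. Those of $P$ are conull by the
  Borel--Cantelli lemma, as $d_n(c,y) \le n$ with probability at most
  $(2n+1)/2^n$.

  Suppose that $g \colon \Omega \to \Y$ is Borel and $E'$-countable, and let
  $U \subseteq \Omega$ be given by Proposition \ref{webs:guess}. If $n \ge 1$
  and $\calN_{s_n} \subseteq U$, then the sets $\calN_{s_n \cat (j)}$, for $j
  \le k_n$, have the same $F_U$-saturation. For each $p<2^n$, let $V_p$ be
  one of these sets for which $\rho_n(j) = p$. We conclude that $d_n(c,g(c))
  = 0$ for non-meagerly many $c \in \calN_{s_n}$. Choosing $V_p$ so that
  $|\rho_n(j) - p| \ge 2^{n-1}$ instead, we conclude that $d_n(c,g(c)) \ge
  2^{n-1}$ for non-meagerly many $c \in \calN_{s_n}$.

  Every non-empty open subset of $U$ contains $\calN_{s_n}$ for infinitely
  many $n$. So, for comeagerly many $c \in U$, each of these two events
  occurs infinitely often, in which case $(c,g(c)) \notin P \cup Q$. Thus $P$
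  and $Q$ are obstructions.
\end{proof}

\section{Uniformization} \label{uniformization}

\begin{proof}[Proof of Theorem \ref{intro:measure}]
  By Propositions \ref{obstructions:easy} and \ref{obstructions:suffice}, it
  is enough to show that if $E$ is not essentially countable, then some
  relation that is Borel reducible to $E$ has an obstruction with conull
  sections. By Proposition \ref{obstructions:eone}, we can assume that
  $\Eone$ is not Borel reducible to $E$. We can therefore replace $E$ with
  the relation on a web $(Z,S_0,S_1)$ provided by Theorem
  \ref{webs:existence}.

  Fix a countable basis $\calU$ of non-empty open subsets of $Z$. For each $U
  \in \calU$, fix a dense $G_\delta$ set $C_U \subseteq U$ on which $f_U$ is
  continuous and $E$-countable. For $U' \subseteq U$ in $\calU$, define
  \[
    M(U',U) = \{z \in U' \mid [z]_{\cl{F}_{U'}} \text{ is meager in }
    [z]_{\cl{F}_U}\}.
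  \]
  This set is Borel, by Proposition \ref{webs:category}(3).

  \emph{Case 1: There exists $U \in \calU$ such that $M(U',U)$ is meager for
  all $U' \subseteq U$ in $\calU$.} Let $A$ be the Borel set of $z \in U$ for
  which $[z]_E$ is comeager in $[z]_{\cl{F}_U}$. Then $\ker(f_U \res A)
  \subseteq E$, so $E$ is essentially countable on $A \cap C_U$ by
  Proposition \ref{obstructions:criterion}, and therefore $A$ is meager. By
  Proposition \ref{webs:category}(1), there is an $\cl{F}_U$-class $D$ in
  which $A$ and all of the sets $M(U',U)$ are meager.

  As $D$ is $G_\delta$ and $F_U$-invariant, the triple $(D, S_0 \res D, S_1
  \res D)$ is a web. If $U' \subseteq U$ is in $\calU$ and meets $D$, then
  there exists $z \in (U' \cap D) \setminus M(U',U)$. The
  $\cl{F}_{U'}$-class of $z$ is somewhere dense in $D$, and hence so is its
  $F_{U'}$-class. So this web is turbulent.

  Suppose that some $E$-class $C$ is not meager in $D$. By Proposition
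  \ref{webs:category}(2), the largest relatively open subset of $D$ in which
  $C$ is comeager is invariant under $S_0 \res D$ and $S_1 \res D$. It is not
  empty, and every $F_U$-class in $D$ is dense in $D$, so $C$ is comeager in
  $D$. But then $C \cap D \subseteq A$, contradicting the choice of $D$. The
  Kuratowski--Ulam theorem now implies that $E \res D$ is meager, so Theorem
  \ref{turbulence:main} provides the desired obstruction.

  \emph{Case 2: For each $U \in \calU$, there are a set $U^* \subseteq U$ in
  $\calU$ and a non-empty open set $W_U \subseteq U^*$ in which $M(U^*,U)$ is
  comeager.} Let $(U_k,V_k)_{k \in \N}$ list the pairs $(U,V) \in \calU
  \times \calU$ for which $V \subseteq W_U$, each infinitely often.

  \begin{lemma}
    Suppose that $k \in \N$ and $U = U_k$. Then there are pairwise disjoint
    open sets $O_{k,j} \subseteq \Cantor$ and non-empty open sets $V_{k,j}
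    \subseteq V_k$ with the same $F_U$-saturation such that $f_{U^*}(C_{U^*}
    \cap V_{k,j}) \subseteq O_{k,j}$ for all $j<2^k$.
  \end{lemma}

  \begin{proof}
    By Proposition \ref{webs:category}(1), there is an $\cl{F}_U$-class $D$
    in which the set $C_{U^*} \cap M(U^*,U) \cap V_k$ is not meager. The
    fibers of $f_{U^*}$ on this set are meager in $D$. So there are points
    $z_j \in C_{U^*} \cap D \cap V_k$, for $j<2^k$, at which $f_{U^*}$ takes
    distinct values. Fix pairwise disjoint open neighborhoods $O_{k,j}$ of
    these values, and open neighborhoods $V'_j \subseteq V_k$ of the points
    $z_j$ for which $f_{U^*}(C_{U^*} \cap V'_j) \subseteq O_{k,j}$. The
    $F_U$-invariant open set $I = \bigcap_j [V'_j]_{F_U}$ contains $D$. So
    the sets $V_{k,j} = I \cap V'_j$ are non-empty and have saturation $I$.
  \end{proof}

  Let $N$ be the set of $(z,y) \in Z \times \Y$ for which there are $U \in
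  \calU$ and $z' \in C_{U^*} \cap [z]_E$ such that
  \[
    U_k = U \text{ and } f_{U^*}(z') \in O_{k,y(k)}
    \text{ for infinitely many } k.
  \]
  This set is analytic and $E$-invariant. For fixed $z$, there are only
  countably many possibilities for $U$ and $f_{U^*}(z')$, and a given point
  lies in $O_{k,y(k)}$ with probability at most $2^{-k}$. So the sections of
  $N$ are null.

  The property of a subset of $Z \times \Y$ that its smallest $E$-invariant
  superset has null sections is $\mathbf{\Pi}^1_1$ on $\mathbf{\Sigma}^1_1$
  \cite[29.26]{Kechris}. By the first reflection theorem
  \cite[35.10]{Kechris}, every analytic set with this property has a Borel
  superset with this property. Alternating between reflection and saturation
  $\omega$ times, we obtain an $E$-invariant Borel superset of $N$ with null
  sections. Let $P$ be its complement.

  To see that $P$ is an obstruction, suppose that $g \colon Z \to \Y$ is
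  Borel and $E$-countable, and let $U \in \calU$ be given by Proposition
  \ref{webs:guess}. Whenever $U_k = U$, the set $\{z \mid z \in
  V_{k,g(z)(k)}\}$ is a non-meager Borel subset of $V_k$. Every basic open
  subset of $W_U$ appears as $V_k$ for infinitely many such $k$. So
  comeagerly many $z \in W_U$ belong to $C_{U^*}$ and to infinitely many of
  these sets, in which case $(z,g(z)) \in N$.
\end{proof}

Suppose that a Polish group $\Gamma$ acts continuously on a Polish space $X$.
Given an open neighborhood $O$ of $x \in X$ and a symmetric open neighborhood
$V$ of $1_\Gamma$, the \emph{$(O,V)$-local orbit} of $x$ is the set of points
that can be reached from $x$ by successively applying elements of $V$ without
leaving $O$. The action is \emph{turbulent} if its orbits are dense and
meager and its local orbits are somewhere dense. We will use the following
result of \cite{Hjorth:turbulence}, which applies to Borel actions by the
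change of topology theorem of \cite[\S5.2]{BK}:

\begin{theorem}[Hjorth] \label{uniformization:Hjorth}
  Suppose that $E$ is a Borel orbit equivalence relation that is not
  classifiable by countable structures. Then the orbit equivalence relation
  of some turbulent action is Borel reducible to $E$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{intro:compact}]
  Suppose that $E$ is classifiable by countable structures and $P \subseteq X
  \times Y$ is an $E$-invariant Borel set with non-empty $K_\sigma$ sections.
  By Proposition \ref{obstructions:transfer}, we can assume that $E$ is
  instead the (possibly non-Borel) orbit equivalence relation of a Borel
  action of $S_\infty$. By Saint Raymond's theorem \cite[35.46]{Kechris},
  there are Borel functions $K_n$, from $X$ to the space of compact subsets
  of $Y$, such that $P_x = \bigcup_n K_n(x)$ for all $x \in X$.

  The sets of permutations extending a given finite injection form a
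  countable basis $\mathcal{C}$ for $S_\infty$ that is closed under right
  translation. For $C \in \mathcal{C}$ and $n \in \N$, consider the Vaught
  transform
  \[
    K_{C,n}(x) = \{y \in Y \mid y \in K_n(\gamma \cdot x)
    \text{ for comeagerly many } \gamma \in C\}.
  \]
  If $D$ is a countable dense subset of $K_{C,n}(x)$, then $\cl{D} \subseteq
  K_n(\gamma \cdot x)$ for comeagerly many $\gamma \in C$. So $K_{C,n}(x) =
  \cl{D}$, and this is a compact subset of $P_x$. The functions $K_{C,n}$ are
  Borel, by \cite[16.1 and 28.8]{Kechris}. The Baire category theorem ensures
  that $P_x = \bigcup_{C,n} K_{C,n}(x)$. Finally, $K_{C,n}(\delta \cdot x) =
  K_{C\delta,n}(x)$ for all $\delta \in S_\infty$, so the countable family of
  sets $K_{C,n}(x)$ depends only on the orbit of $x$. Fix a Borel function
  $\sigma$ selecting a point from each non-empty compact set
  \cite[12.13]{Kechris}. The union of the graphs of the partial functions
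  $\sigma \circ K_{C,n}$ is then an $E$-invariant Borel countable
  uniformization of $P$.

  For the converse, Proposition \ref{obstructions:suffice} and Theorem
  \ref{uniformization:Hjorth} allow us to work with a Borel equivalence
  relation $E$ that is induced by a turbulent action of $\Gamma$ on $X$. Set
  $Z = \Gamma \times X$, and let $S_0$ and $S_1$ be the kernels of the
  continuous open maps $(\gamma,x) \mapsto x$ and $(\gamma,x) \mapsto \gamma
  \cdot x$. They form a web. The pullback of $E$ through either map is meager
  and contains $S_0 \cup S_1$.

  By Theorem \ref{turbulence:main}, it only remains to check that this web is
  turbulent. Suppose that $U = G \times O$ is an open rectangle containing a
  point $(\gamma,x)$, and fix a symmetric open neighborhood $V$ of $1_\Gamma$
  for which $\gamma V \subseteq G$. If $\delta \in V$ and $x', \delta \cdot
  x' \in O$, then
  \[
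    (\gamma,x') \mathrel{S_1} (\gamma\delta^{-1}, \delta \cdot x')
    \mathrel{S_0} (\gamma, \delta \cdot x').
  \]
  So the $F_U$-class of $(\gamma,x)$ contains the product of $G$ with the
  $(O,V)$-local orbit of $x$, and is therefore somewhere dense.
\end{proof}

\section{Category} \label{category}

By the Kuratowski--Ulam theorem, a Borel set with comeager sections contains
the graph of a constant function on a comeager set. So the arguments above
cannot produce such obstructions, and we turn to a topology that is not
second countable. The \emph{Hechler topology} on $\Baire$ is generated by the
sets
\[
  [n,a] = \{b \in \Baire \mid b \res n = a \res n \text{ and }
  \forall i \in \N \ b(i) \ge a(i)\}.
\]
It is finer than the usual topology, and the sets $[n,a]$, for $n \in \N$,
form a neighborhood basis at $a$. It is a Baire topology, since every
decreasing sequence of sets $[n_k,a_k]$ with $n_k \to \infty$ has non-empty
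intersection.

\begin{proposition} \label{category:Hechler}
  Suppose that $g \colon \Baire \to \Baire$ is Borel and $\{g(a+e) \mid e \in
  \Cantor\}$ is countable for all $a \in \Baire$. Then $g$ is constant on a
  Hechler-comeager subset of some $[n,a]$.
\end{proposition}

\begin{proof}
  We work in the Hechler topology. Say that $[n,a]$ \emph{forces} the value
  $p$ at $k$ if $g(b)(k) = p$ for comeagerly many $b \in [n,a]$. By
  \cite[8.29]{Kechris}, there are dense open sets $D_k$ such that $g(b)$ has
  every value forced by a basic open set containing $b$, for all $b \in
  \bigcap_k D_k$. Two basic open sets \emph{conflict} if they force different
  values at some $k$. Let $\delta_i$ be the characteristic function of
  $\{i\}$, and say that $[n,a]$ \emph{splits} if there are $b \in [n,a]$ and
  $n \le i < m$ for which $[m,b]$ and $[m,b+\delta_i]$ conflict.

  Suppose that every basic open set splits. We construct a decreasing
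  sequence of sets $[n_k,a_k]$, and sequences $e_t \in \Cantor$ supported
  below $n_k$ for all binary sequences $t$ of length $k$, such that
  $e_{t \cat (j)} \res n_k = e_t \res n_k$ and the two sets $[n_{k+1},
  a_{k+1} + e_{t \cat (j)}]$ conflict and are contained in $D_k$. To pass
  from $k$ to $k+1$, start with $(n,a) = (n_k,a_k)$ and treat each $t$ in
  turn. Take $b$, $i$, and $m$ witnessing that $[n,a+e_t]$ splits, replace
  $(n,a)$ with $(m, b-e_t)$, and set $e_{t \cat (j)} = e_t + j\delta_i$. Then
  shrink $[n,a]$ finitely many more times to put each of the translates into
  $D_k$. If $a \in \bigcap_k [n_k,a_k]$ and $e_c = \lim_k e_{c \res k}$ for
  $c \in \Cantor$, then $a + e_c \in [n_k, a_k + e_{c \res k}]$ for all $k$.
  So $c \mapsto g(a+e_c)$ is injective, a contradiction.

  Fix a set $[n,a]$ that does not split. It is enough to show that no two
  sets $[m,b], [m,b'] \subseteq [n,a]$ with $m \ge n$ force different values
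  at any $k$. If they do, then we can increase $b$ and $b'$ so that they
  agree from $m$ on. Connect them by a finite sequence in $[n,a]$ whose
  consecutive terms differ by $\pm\delta_i$ for some $n \le i < m$. By
  increasing $m$ and the common tail finitely many times, we can ensure that
  $[m,b'']$ forces a value at $k$ for every term $b''$. Then two consecutive
  terms witness that $[n,a]$ splits, a contradiction.
\end{proof}

\begin{proposition} \label{category:turbulence}
  Suppose that $E$ is a Borel equivalence relation induced by a turbulent
  action of $\Gamma$ on $X$. Then some equivalence relation that is Borel
  reducible to $E$ has an obstruction with comeager sections.
\end{proposition}

\begin{proof}
  Fix compatible complete metrics on $\Gamma$ and $X$, and a decreasing
  sequence of dense open symmetric sets $W_n \subseteq X \times X$ whose
  intersection misses $E$. We recursively construct non-empty open sets $O_n
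  \subseteq X$, integers $k_n \ge 1$, and elements $\gamma_{n,j} \in \Gamma$
  for $j \le k_n$. We begin with $O_0 = X$, and write $\gamma_t =
  \gamma_{0,t(0)} \cdots \gamma_{n-1,t(n-1)}$ for $t \in \prod_{m<n} \{0,
  \ldots, k_m\}$.

  At stage $n$, let $t$ and $t'$ range over the sequences of length $n$. Fix
  a symmetric open neighborhood $V$ of $1_\Gamma$ such that each $\gamma_t V
  \gamma_{t'}^{-1}$ has diameter at most $2^{-n}$. By turbulence, some
  $(O_n,V)$-local orbit contains points $x$ and $x'$ such that $(\gamma_t
  \cdot x, \gamma_{t'} \cdot x') \in W_n$ for all $t$ and $t'$. Choose $k_n$
  and $\gamma_{n,j}$ so that $\gamma_{n,0} = 1_\Gamma$, $\gamma_{n,j+1}
  \gamma_{n,j}^{-1} \in V$, $\gamma_{n,j} \cdot x \in O_n$, and
  $\gamma_{n,k_n} \cdot x = x'$. Let $O_{n+1}$ be an open neighborhood of $x$
  so small that $\gamma_{n,j} \cl{O_{n+1}} \subseteq O_n$, each
  $\gamma_{t \cat (j)} O_{n+1}$ has diameter at most $2^{-n}$, and
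  $\gamma_{t \cat (0)} O_{n+1} \times \gamma_{t' \cat (k_n)} O_{n+1}
  \subseteq W_n$.

  For $c \in \prod_n \{0, \ldots, k_n\}$, let $\psi(c)$ be the unique point
  of $\bigcap_n \gamma_{c \res n} O_n$. If $|c(n) - c'(n)| \le 1$ for all
  $n$, then the sequence $(\gamma_{c \res n} \gamma_{c' \res n}^{-1})_n$ is
  Cauchy and its limit sends $\psi(c')$ to $\psi(c)$. If $\{c(n), c'(n)\} =
  \{0,k_n\}$ for infinitely many $n$, then $\psi(c)$ and $\psi(c')$ are not
  $E$-related.

  Fix a bijection $n \colon \N \times \N \to \N$, and set $s(i,l) =
  \sum_{l'<l} k_{n(i,l')}$ and $r_i(m) = \max\{l \mid s(i,l) \le m\}$. For $a
  \in \Baire$, define
  \[
    c_a(n(i,l)) = \min\{k_{n(i,l)}, \max\{0, a(i) - s(i,l)\}\},
  \]
  and let $E'$ be the pullback of $E$ through $a \mapsto \psi(c_a)$. Then $a
  \mathrel{E'} a+e$ for all $e \in \Cantor$. If $r_i(b(i)) \ge r_i(a(i)) +
  2$, then $c_a$ and $c_b$ take the two extreme values at $n(i,
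  r_i(a(i))+1)$. So $a \mathrel{E'} b$ implies that $\sup_i |r_i(a(i)) -
  r_i(b(i))| < \infty$, and the set
  \[
    P = \{(a,y) \in \Baire \times \Baire \mid
    \sup\nolimits_i \, (y(i) - r_i(a(i))) = \infty\}
  \]
  is $E'$-invariant. Its sections are comeager in the usual topology.

  If $g$ is Borel and $E'$-countable, then Proposition
  \ref{category:Hechler} ensures that it takes a constant value $y$ on a
  Hechler-comeager subset of some $[n,a]$. As each $r_i$ is non-decreasing
  and unbounded, the set of $b \in [n,a]$ such that $r_i(b(i)) \ge y(i)$ for
  all $i \ge n$ is non-empty and Hechler-open. So it contains a point $b$
  with $g(b) = y$, in which case $(b,g(b)) \notin P$.
\end{proof}

\begin{proposition} \label{category:power}
  There is an obstruction for $\Ezero^\N$ with comeager sections.
\end{proposition}

\begin{proof}
  Fix a comeager Haar-null $\Ezero$-invariant Borel set $A \subseteq
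  \Cantor$, and let $P$ be the set of $(x,y)$ such that $x(n) + y \in A$ for
  all $n$. The relation $\Ezero^\N$ is induced by the translation action of
  the countable power $\Gamma$ of the discrete group of finitely supported
  elements of $\Cantor$. The cosets of the subgroups $\Gamma_n = \{\gamma \in
  \Gamma \mid \forall i<n \ \gamma(i) = 0\}$ form a countable basis for
  $\Gamma$.

  Suppose that $g$ is Borel and $\Ezero^\N$-countable, and that its graph is
  contained in $P$. For each $x$, the function $\gamma \mapsto g(\gamma + x)$
  is constant on a comeager subset of some coset. Fix a coset of some
  $\Gamma_n$ for which the Borel set $B$ of all such $x$ has positive
  measure, and let $g'(x)$ be the constant value. Then $B$ and the Borel
  function $g'$ are $\Gamma_n$-invariant, and $x(n) + g'(x) \in A$ for all $x
  \in B$. Fix the coordinates other than $x(n)$ so that the corresponding
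  section of $B$ has positive measure. By the zero-one law, $g'$ is almost
  everywhere constant on this section. So a translate of $A$ has positive
  measure, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:category}]
  The first claim follows from Theorem \ref{uniformization:Hjorth} and
  Propositions \ref{obstructions:suffice} and \ref{category:turbulence}.
  Greb\'ik \cite[Theorem 1.4]{Grebik} has shown that if a Borel orbit
  equivalence relation of a tsi Polish group is classifiable by countable
  structures, then either it is essentially countable or $\Ezero^\N$ is Borel
  reducible to it. Propositions \ref{obstructions:suffice} and
  \ref{category:power} rule out the latter.
\end{proof}

\end{document}
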